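\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^3}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vn}{\mathbf n}
\newcommand{\vw}{\mathbf w}
\newcommand{\vq}{\mathbf q}
\newcommand{\rr}{\mathbf r}
\newcommand{\tS}{\mathbb S}
\newcommand{\tM}{\mathbb M}
\newcommand{\tI}{\mathbb I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Ov}{\overline}
\newcommand{\Gin}{\Gamma^{\rm in}}
\newcommand{\Gout}{\Gamma^{\rm out}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
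\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{Weak solutions for a bi-fluid model with general boundary data\\ and adiabatic exponents $\gamma\ge 5/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct global bounded energy weak solutions of the viscous one velocity Baer--Nunziato system with inflow and outflow. The adiabatic exponent may be any $\gamma\ge5/3$ in $C^2$ domains, and any $\gamma\ge9/5$ in piecewise regular Lipschitz domains. Neither density has to dominate the other. The previous thresholds were $2$ for general boundary data and $9/5$ for no-slip data. In particular, mixtures of monatomic gases are now covered.

The main tool is of independent interest. We show that Serre's space-time bound for $p\rho^{1/3}$ in inviscid gas dynamics survives, without loss, the addition of an arbitrary square integrable viscous stress.
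\end{abstract}

\section{Introduction}

Two compressible viscous fluids fill a bounded domain $\Omega\subset\R^3$ and move with a common velocity $\vu$. Let $\alpha\in[0,1]$ be the volume fraction of the first fluid and $\vr,z\ge0$ the partial densities, and write $\Sigma=\vr+z$. The \emph{one velocity Baer--Nunziato system} in $Q_T=I\times\Omega$, $I=(0,T)$, is
\begin{equation}\label{BN}
\begin{gathered}
\partial_t\alpha+\vu\cdot\nabla\alpha=0,\qquad \partial_t\vr+\Div(\vr\vu)=0,\qquad \partial_tz+\Div(z\vu)=0,\\
\partial_t(\Sigma\vu)+\Div(\Sigma\vu\otimes\vu)+\nabla P(f(\alpha)\vr,g(\alpha)z)=\Div\tS(\nabla\vu).
\end{gathered}
\end{equation}
Here $\tS(\nabla\vu)=\mu(\nabla\vu+\nabla\vu^T)+\lambda\Div\vu\,\tI$, with $\mu>0$ and $\lambda+\frac23\mu\ge0$. We prescribe $\alpha,\vr,z,\Sigma\vu$ at $t=0$, and
\[
\vu|_{\partial\Omega}=\vu_B,\qquad(\alpha,\vr,z)|_{\Gin}=(\alpha_B,\vr_B,z_B).
\]
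The sets $\Gin$ and $\Gout$ are the parts of $\partial\Omega$ where $\vu_B\cdot\vn<0$ and $\vu_B\cdot\vn>0$, respectively. Two isentropic gases correspond to
\begin{equation}\label{gas}
P(R,Z)=a_+R^{\gamma^+}+a_-Z^{\gamma^-},\qquad f(\alpha)=\alpha^{\frac1{\gamma^+}-1},\qquad g(\alpha)=(1-\alpha)^{\frac1{\gamma^-}-1}.
\end{equation}
With $R=f(\alpha)\vr$, $Z=g(\alpha)z$ and $\rr=(\vr,z,R,Z)$, one formally obtains what is called in \cite{KKNN} the \emph{academic system}:
\begin{equation}\label{AC}
\partial_t\rr+\Div(\rr\otimes\vu)=0,\qquad
\partial_t(\Sigma\vu)+\Div(\Sigma\vu\otimes\vu)+\nabla P(R,Z)=\Div\tS(\nabla\vu).
\end{equation}

For no-slip data, weak solutions of systems of this type were constructed by Vasseur, Wen and Yu \cite{VWY}, Novotn\'y and Pokorn\'y \cite{NP} and Novotn\'y \cite{No}. Wen \cite{Wen} removed the condition that one density dominate the other. All these results need an exponent $\gamma\ge9/5$, as does the recent work \cite{BZ}. General boundary data were treated by Kra\v cmar, Kwon, Ne\v casov\'a and Novotn\'y \cite{KKNN}, for $\gamma\ge2$ and under domination. They ask whether the range $\gamma>3/2$, known for one fluid \cite{FNP,CJN}, can be reached.

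For one fluid the threshold $3/2$ has recently been lowered, to $4/3$ on the torus by Hong, Peng and Zhu \cite{HPZ} and to $9/8$ in $\R^3$ by Liu and Zhang \cite{LZ}. Mixtures present a different obstacle. The ratios of the densities must be shown not to oscillate, and the known argument needs a square integrable density. The classical estimate bounds the density in $L^{5\gamma/3-1}$, which explains the value $9/5$. The estimate of \cite{HPZ} bounds it in $L^q$ for $q<\gamma+1/6$.

\emph{We lower the threshold to $\gamma\ge5/3$ in $C^2$ domains and to $\gamma\ge9/5$ in all the domains of \cite{KKNN}, and we remove the domination condition.} To our knowledge the first range is new even for $\vu_B=0$. The results are Theorems \ref{T1} and \ref{T2}. The proof has four steps.

\begin{enumerate}
\item In Section \ref{S3} we bound $p\Sigma^{1/3}$ in $L^1(I;L^1_{\rm loc}(\Omega))$, where $p$ is the pressure. For the Euler equations this estimate is due to Serre \cite{Se}. As in \cite{HPZ}, we test the momentum equation with the gradient of a convex potential coming from a transport problem for the density, so that the inertial terms have a sign. The viscous term then requires an $L^2$ bound for the Hessian of the potential. In \cite{HPZ} the Hessian is capped, at the price of half of the gain $1/3$. Our new ingredient is a variational problem that penalizes the distance from the dual potential to each of its uniformly convex envelopes. The Hessian can then be large only where the density is large on average, and the pressure absorbs the viscous term.

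\item In Section \ref{S4} we take approximate solutions from \cite{KKNN} and estimate them near the boundary. For $\gamma\ge9/5$ we use the Bogovskii operator and keep track of the boundary flux. In a $C^2$ domain we estimate the normal stress in a boundary layer.

\item In Section \ref{S5} we pass to the limit. In a $C^2$ domain we do not obtain square integrability up to the boundary. We show instead that the mass flux of $\vu-\vu_B$ through a thin boundary layer tends to zero. This step also requires $\gamma\ge5/3$.

\item In Section \ref{S6} we recover the volume fraction. Section \ref{S7} states the standard tools that we quote.
\end{enumerate}

The question raised in \cite{KKNN} is thus answered only in part. The range $3/2<\gamma<5/3$ remains open, and so does $5/3\le\gamma<9/5$ in domains with edges.

We write $a\lesssim b$ for $a\le Cb$, with $C$ independent of the approximation parameters. We put $\T=\R^3/\mathbb Z^3$ and $d(x)={\rm dist}(x,\partial\Omega)$. The measures of integration are omitted when they are clear.

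\section{Main results}\label{S2}

\subsection{Definition of weak solutions}

The velocity always has the form $\vu=\vv+\vu_B$ with $\vv\in L^2(I;W^{1,2}_0(\Omega))$. Consider a function $r$ on $Q_T$, together with values on $I\times\Gout$ denoted by the same letter. We say that $r$ \emph{solves $\partial_tr+\Div(r\vu)=G$ with data $(r_0,r_B)$} if, with $r=r_B$ on $\Gin$,
\begin{equation}\label{W}
\int_\Omega r\varphi(\tau)-\int_\Omega r_0\varphi(0)+\int_0^\tau\!\!\int_{\partial\Omega}r\varphi\,\vu_B\cdot\vn
=\int_0^\tau\!\!\int_\Omega\big(r\partial_t\varphi+r\vu\cdot\nabla\varphi+G\varphi\big)
\end{equation}
for a.a.\ $\tau\in I$ and all $\varphi\in C^1(\Ov{Q_T})$. Lipschitz test functions are then admissible too. If $r\in L^\infty(I;L^\gamma(\Omega))$ with $\gamma>1$, we take the representative in $C_{\rm weak}(\Ov I;L^\gamma(\Omega))$, for which \eqref{W} holds for all $\tau$.

The next two definitions follow \cite{KKNN}. The cone $\cK$ and the function $H$ are specified in Section \ref{S22}.

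\begin{df}\label{D1}
A pair $(\rr,\vu)$ is a bounded energy weak solution of \eqref{AC} if the following holds.
\begin{enumerate}
\item The vector $\rr$ takes values in $\cK$ and belongs to $C_{\rm weak}(\Ov I;L^\gamma(\Omega))$ and to $L^\gamma(I\times\Gout;\vu_B\cdot\vn\,{\rm d}S\,{\rm d}t)$. Moreover $\Sigma|\vv|^2\in L^\infty(I;L^1(\Omega))$, $P(R,Z)\in L^1(Q_T)$ and $\Sigma\vu\in C_{\rm weak}(\Ov I;L^{2\gamma/(\gamma+1)}(\Omega))$.
\item Each component of $\rr$ satisfies \eqref{W} with $G=0$ and with the data given by $(\rr_0,\rr_B)$.
\item The momentum equation holds in $\mathcal D'(Q_T)$, and $\Sigma\vu(0)=\Sigma_0\vu_0$.
\item For a.a.\ $\tau\in I$,
\begin{multline}\label{EI}
\Big[\int_\Omega\Big(\frac12\Sigma|\vv|^2+H(R,Z)\Big)\Big]_0^\tau+\int_0^\tau\!\!\int_{\partial\Omega}H(R,Z)\,\vu_B\cdot\vn+\int_0^\tau\!\!\int_\Omega\tS(\nabla\vu):\nabla\vv\\
\le-\int_0^\tau\!\!\int_\Omega\Big(P(R,Z)\Div\vu_B+\Sigma\,(\vu\cdot\nabla)\vu_B\cdot\vv\Big),
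\end{multline}
where the values at $t=0$ and on $\Gin$ are those of the data.
\end{enumerate}
\end{df}

\begin{df}\label{D2}
A quartet $(\alpha,\vr,z,\vu)$ is a bounded energy weak solution of \eqref{BN} if $0\le\alpha\le1$, the function $\alpha$ satisfies \eqref{W} with $G=\alpha\Div\vu$ and data $(\alpha_0,\alpha_B)$, and $\rr=(\vr,z,f(\alpha)\vr,g(\alpha)z)$ and $\vu$ satisfy Definition \ref{D1}.
\end{df}

For $B\in C^1([0,\infty)^4)$ we always write $b(\rr)=\rr\cdot\nabla B(\rr)-B(\rr)$. We call $B$ \emph{tame} if $\nabla B$ and $b$ are bounded. A solution is \emph{renormalized} if, for every tame $B$ and in the sense of \eqref{W},
\begin{equation}\label{REN}
\partial_tB(\rr)+\Div(B(\rr)\vu)=-b(\rr)\Div\vu\quad\text{with data }(B(\rr_0),B(\rr_B)).
\end{equation}

\subsection{Assumptions}\label{S22}

Fix $0\le\underline a<\Ov a\le\infty$, $0<\underline F<\Ov F$ and $0<\underline G<\Ov G$. Put
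\begin{gather*}
\cO=\{(R,Z): R>0,\ \underline aR<Z<\Ov aR\},\\
\cK=\{\rr:(R,Z)\in\Ov\cO,\ \underline FR\le\vr\le\Ov FR,\ \underline GZ\le z\le\Ov GZ\}.
\end{gather*}
On the closed convex cone $\cK$ the quantities $|\rr|$, $\Sigma$ and $R+Z$ are comparable. The choice $\underline a=0$, $\Ov a=\infty$ imposes no relation between the two fluids.

\begin{enumerate}
\item \emph{Domain.} We assume $\vu_B\in C^1_c(\R^3)$, and that $\Omega$ is a bounded Lipschitz domain, admissible in the sense of \cite[Definition 3]{KKNN}. That is, $\Gin$ and $\Gout$ are finite, possibly empty, unions of parametrized $C^2$ surfaces or compact $C^2$ manifolds. Their relative boundaries consist of finitely many $C^1$ curves and points, and all these pieces are disjoint.

\item \emph{Pressure.} We assume $P\in C^1(\Ov\cO)\cap C^2(\cO)$, $P(0,0)=0$ and, for some $N$,
\begin{gather}
\partial_RP\ge0,\qquad\partial_ZP\ge0,\qquad P+\partial_ZP\lesssim(1+R+Z)^N,\label{P1}\\
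R\partial_RP+Z\partial_ZP\gtrsim(R+Z)^\gamma\quad\text{for }R+Z\ge1.\label{P2}
\end{gather}
We also assume that there is a convex $H\in C(\Ov\cO)\cap C^1(\cO)$ with
\begin{equation}\label{P3}
R\partial_RH+Z\partial_ZH-H=P,\qquad P\le C(H+C).
\end{equation}

\item \emph{Data.} We assume $\rr_B\in C(\Ov\Omega;\cK)$, $\rr_0\in\cK$ a.e., and $\Sigma_0|\vu_0|^2$, $H(R_0,Z_0)\in L^1(\Omega)$.

\item \emph{Exponent.} One of the following holds:
\[
\text{(A)}\quad\gamma\ge\tfrac53\ \text{ and }\ \partial\Omega\in C^2,\qquad\qquad\text{(B)}\quad\gamma\ge\tfrac95.
\]
\end{enumerate}

\begin{rmk}
The hypotheses of \cite[Theorem 1]{KKNN} imply ours, with $\Ov a<\infty$ and $\gamma\ge2$. The law \eqref{gas} with $a_\pm>0$ and $\gamma^\pm>1$ satisfies \eqref{P1}--\eqref{P3} with
\[
H=\frac{a_+R^{\gamma^+}}{\gamma^+-1}+\frac{a_-Z^{\gamma^-}}{\gamma^--1}.
\]
One can take $\gamma=\min\{\gamma^+,\gamma^-\}$ in all cases, and $\gamma=\gamma^+$ if $\Ov a<\infty$.
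\end{rmk}

\subsection{Main results}

\begin{thm}\label{T1}
Under the assumptions of Section \ref{S22}, system \eqref{AC} has a renormalized bounded energy weak solution. It satisfies $P(R,Z)\Sigma^{1/3}\in L^1(I\times K)$ for every compact $K\subset\Omega$.
\end{thm}

\begin{thm}\label{T2}
Let $f,g\in C(0,1)$ be positive and strictly monotone. Let $\alpha_0\in L^\infty(\Omega)$ and $\alpha_B\in C(\Ov\Omega)$ take values in $[\underline\alpha,\Ov\alpha]\subset(0,1)$. Suppose that $\vr_0+z_0>0$ a.e., that $\vr_B+z_B>0$, and that the assumptions of Section \ref{S22} hold with
\[
\rr_0=(\vr_0,z_0,f(\alpha_0)\vr_0,g(\alpha_0)z_0),\qquad\rr_B=(\vr_B,z_B,f(\alpha_B)\vr_B,g(\alpha_B)z_B).
\]
Then \eqref{BN} has a bounded energy weak solution with $\underline\alpha\le\alpha\le\Ov\alpha$.
\end{thm}

\section{An interior estimate of the pressure}\label{S3}

The result of this section uses no constitutive relation for the viscous stress.

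\begin{prop}\label{PI}
Let $\gamma>3/2$ and $A\ge1$. Suppose that $\rho,p\ge0$, $\vu$ and $\tS$ satisfy
\[
\partial_t\rho+\Div(\rho\vu)=0,\qquad\partial_t(\rho\vu)+\Div(\rho\vu\otimes\vu)+\nabla p=\Div\tS\qquad\text{in }\mathcal D'(Q_T),
\]
and
\[
\rho^\gamma\le A(1+p),\qquad\esssup_{t\in I}\int_\Omega(\rho|\vu|^2+p)+\int_{Q_T}|\tS|^2\le A.
\]
Then, for every compact $K\subset\Omega$,
\[
\int_0^T\!\!\int_Kp\,\rho^{1/3}\le C(A,\gamma,T,K,\Omega).
\]
If $\Omega$ is replaced by $\T$, the estimate holds with $K=\T$ for every $\gamma>1$.
\end{prop}

\subsection{A semiconvex functional of the density}

For a probability measure $\sigma$ on $\T$ and a continuous field $\xi:\T\to\R^3$, let $\sigma^\xi$ be the image of $\sigma$ under $x\mapsto x+\xi(x)$.

\begin{lem}\label{LF}
There is a real functional $\cF$ on the probability measures on $\T$ such that
\begin{equation}\label{F0}
|\cF[\sigma^\xi]-\cF[\sigma]|\le\int|\xi|\,{\rm d}\sigma.
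\end{equation}
If $\sigma$ has a continuous density, also denoted $\sigma$, then there is $\Phi\in C^{1,1}(\T)$ with $|\nabla\Phi|\le1$ and $\tM:=\tI+\nabla^2\Phi\ge0$ such that
\begin{gather}
\cF[\sigma^\xi]\ge\cF[\sigma]+\int\Big(\nabla\Phi\cdot\xi-\frac12|\xi|^2\Big)\sigma\quad\text{for all }\xi,\label{F1}\\
\tr\tM\ge\tfrac12\sigma^{1/3}\quad\text{a.e.},\label{F2}\\
\int|\tM|^2\le C(\gamma,q)\Big(1+\int\sigma_1^\gamma\tr\tM+\int\sigma_2^q\Big).\label{F3}
\end{gather}
The last inequality holds whenever $\gamma>1$, $q>2$, and $\sigma\le\sigma_1+\sigma_2$ with $\sigma_1,\sigma_2\ge0$.
\end{lem}

\begin{proof}
\emph{Step 1: Definition of $\cF$.} For $j\in\{1,2,\dots,\infty\}$ call a function $w$ on $\R^3$ \emph{$j$-convex} if $w(y)-2^{-j-1}|y|^2$ is convex. Let $X$ be the convex set of all $\pi\in W^{1,2}(\T)$ that are bounded from below. For $\pi\in X$ put $\psi=\frac12|y|^2+\pi$. Let $\psi_j$ be the largest $j$-convex function with $\psi_j\le\psi$ a.e., and let
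\[
\phi_j(x)=\sup_y\big(x\cdot y-\psi_j(y)\big)
\]
be its Legendre transform. Then $\psi_j$ increases and $\phi_j$ decreases with $j$.

The functions $\pi_j:=\psi_j-\frac12|y|^2$ and $\phi_j-\frac12|x|^2$ are periodic, with Hessian at least $-\tI$. Any function with these two properties has partial derivatives bounded by $\frac12$. It is therefore $1$-Lipschitz, with oscillation at most $1$. Moreover
\begin{equation}\label{norm}
\min\pi_j=\essinf\pi=-\max\big(\phi_j-\tfrac12|x|^2\big).
\end{equation}

Put $\omega_j=\frac1{2j(j+1)}$ for finite $j$, so that $\sum_j\omega_j=\frac12$. Sums over $j$ will always run over finite indices. Put also $c_j=1+\sum_{l<j}\omega_l\le\frac32$. Define
\begin{gather*}
\Phi_\pi=\frac12\phi_\infty+\sum_j\omega_j\phi_j-\frac12|x|^2,\\
\cJ(\sigma,\pi)=\int\Phi_\pi\,{\rm d}\sigma+\int_{\T}\Big(\frac12|\nabla\pi|^2+\pi+\sum_j\omega_j(\psi-\psi_j)\Big),\qquad\cF[\sigma]=\inf_{\pi\in X}\cJ(\sigma,\pi).
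\end{gather*}
Without the envelopes, this is the dual form of one step of the scheme of Jordan, Kinderlehrer and Otto \cite{JKO} for the Coulomb energy.

Adding a constant to $\pi$ does not change $\cJ$. If $\essinf\pi=0$, then $-1\le\Phi_\pi\le0$ by \eqref{norm}. Hence $\cF$ is finite. Since every $\Phi_\pi$ is $1$-Lipschitz, \eqref{F0} holds.

The envelope $\psi_j(y)$ is a concave function of $\pi$, so $\phi_j(x)$ is jointly convex in $(x,\pi)$. It follows that $\cJ(\sigma^{\theta\xi},\pi)+\frac{\theta^2}2\int|\xi|^2{\rm d}\sigma$ is jointly convex in $(\theta,\pi)$. Therefore
\begin{equation}\label{cvx}
\theta\mapsto\cF[\sigma^{\theta\xi}]+\frac{\theta^2}2\int|\xi|^2\,{\rm d}\sigma\quad\text{is convex on }\R.
\end{equation}

\emph{Step 2: A minimizer.} From now on $\sigma$ is a continuous density. Take a minimizing sequence with essential infimum $0$. It is bounded in $W^{1,2}(\T)$, so a subsequence converges weakly and a.e.\ to some $\pi\in X$. The periodic parts of its envelopes are $1$-Lipschitz with values in $[0,1]$. After a diagonal extraction, the $j$-th envelopes converge uniformly to a $j$-convex minorant of $\psi$, which lies below $\psi_j$. Since $\cJ$ decreases when the envelopes increase, $\pi$ is a minimizer. We fix it and put $\Phi=\Phi_\pi$.

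Primes will denote the quantities attached to a competitor $\pi'$. We use the following observation twice. If $\ep\ge0$, $w$ is $l$-convex and $\psi'=\max\{\psi-\ep,w\}$, then
\begin{equation}\label{env}
\psi'_l\ge\max\{\psi_l-\ep,w\},\qquad\text{and hence}\qquad\psi'-\psi'_l\le\psi-\psi_l.
\end{equation}

\emph{Step 3: The bound $\Delta\pi_j\le c_j$.} This is a variational counterpart of the fact that convex envelopes of supersolutions are supersolutions \cite{ALL}. For $\ep>0$ let $\varpi=(1-\ep\Delta)^{-1}\pi_j-\ep c_j$, so that
\begin{equation}\label{res}
\varpi-\pi_j=\ep(\Delta\varpi-c_j).
\end{equation}
The resolvent is the convolution with a probability kernel. Hence $\frac12|y|^2+\varpi$ is $j$-convex.

Take $h=(\varpi-\pi)_+$ and $\pi'=\pi+h=\max\{\pi,\varpi\}$. All envelopes increase, so $\Phi_{\pi'}\le\Phi_\pi$. For $l<j$, the term $\psi-\psi_l$ increases by at most $h$. For $l\ge j$ it does not increase, by \eqref{env}. Finally,
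\[
\tfrac12|\nabla\pi'|^2-\tfrac12|\nabla\pi|^2=\nabla\varpi\cdot\nabla h-\tfrac12|\nabla h|^2.
\]
Minimality therefore gives $0\le\int h\,(c_j-\Delta\varpi)$. Where $h>0$ we have $\varpi>\pi\ge\pi_j$, and so $\Delta\varpi>c_j$ by \eqref{res}. Thus $h=0$, that is, $\varpi\le\pi$. By maximality of the envelope, $\varpi\le\pi_j$, and \eqref{res} gives $\Delta\varpi\le c_j$. Now let $\ep\to0$.

For finite $j$ we conclude that $2^{-j}\tI\le\nabla^2\psi_j\le5\,\tI$, and so
\begin{equation}\label{hess}
\tfrac15\tI\le\nabla^2\phi_j\le2^j\tI,\qquad\Delta\phi_j\le75\det\nabla^2\phi_j.
\end{equation}
In particular $\nabla\phi_j$ induces a bi-Lipschitz bijection of $\T$.

\emph{Step 4: The sets where the Hessian is large.} For finite $j$ define the subsets of $\T$
\[
D_j=\{\phi_j>\phi_\infty\},\qquad E_j=\{\psi>\psi_j\}.
\]
The sets $D_j$ are open and decrease with $j$. Outside $D_j$ we have $\phi_l=\phi_j$ for all $l\ge j$. We claim that
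\begin{equation}\label{big}
\Delta\phi_j\ge2^j\quad\text{a.e.\ in }D_j.
\end{equation}
Let $x_0\in D_j$, and let $Q$ be the paraboloid with Hessian $2^j\tI$ tangent to $\phi_j$ at $x_0$. The function $Q-\phi_j$ is convex and nonnegative. Suppose that it vanishes only at $x_0$. Then $Q-\phi_\infty$ is positive and tends to infinity, so $Q-\ep\ge\phi_\infty$ for some $\ep>0$. Taking Legendre transforms, we see that $Q^*+\ep$ is a $j$-convex minorant of $\psi$. Hence $Q^*+\ep\le\psi_j$, that is, $\phi_j\le Q-\ep$. This is false at $x_0$. So $\phi_j=Q$ on a segment starting at $x_0$, and \eqref{big} follows at every point where $\phi_j$ is twice differentiable.

If $x\in D_j$ and $y=\nabla\phi_j(x)$, then
\[
\psi_j(y)=x\cdot y-\phi_j(x)<x\cdot y-\phi_\infty(x)\le\psi_\infty(y).
\]
Thus $\nabla\phi_j(D_j)\subset E_j$ up to a null set. By \eqref{hess}, \eqref{big} and a change of variables,
\begin{equation}\label{DE}
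2^j|D_j|\le\int_{D_j}\Delta\phi_j\le75\,|E_j|.
\end{equation}

\emph{Step 5: These sets carry mass.} We claim that
\begin{equation}\label{mass}
\omega_j|E_j|\le\sigma(D_j).
\end{equation}
Take $h=\min\{\ep,\pi-\pi_j\}$ and $\pi'=\pi-h=\max\{\pi-\ep,\pi_j\}$. We have $\nabla\pi'=\nabla\pi_j$ a.e.\ on $\{\nabla h\ne0\}$. By Step 3,
\[
\frac12\int|\nabla\pi'|^2-\frac12\int|\nabla\pi|^2\le-\int\nabla\pi_j\cdot\nabla h\le c_j\int h.
\]
For $l\le j$ we have $\psi'_l=\psi_l$, because $\psi_l\le\psi'\le\psi$. Hence $\phi_l$ is unchanged and $\psi-\psi_l$ decreases by exactly $h$. Together with the linear term $\int\pi$, this contributes $-(c_j+\omega_j)\int h$. For $l>j$, by \eqref{env}, the term $\psi-\psi_l$ does not increase, and
\[
\phi'_l\le\min\{\phi_l+\ep,\phi_j\}\le\phi_l+\ep\mathbf 1_{D_j}.
\]
Minimality gives $0\le\ep\,\sigma(D_j)-\omega_j\int h$. We divide by $\ep$ and let $\ep\to0$ to obtain \eqref{mass}.

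By \eqref{DE} and \eqref{mass},
\begin{equation}\label{dense}
2^j\omega_j|D_j|\le75\,\sigma(D_j).
\end{equation}
Since $\sigma$ is bounded and $2^j\omega_j\to\infty$, the set $D_J$ is empty for some $J$. Then $|E_J|=0$, so $\psi=\psi_l=\psi_J$ for all $l\ge J$. In particular $\Phi\in C^{1,1}$, and
\[
\tM=\frac12\nabla^2\phi_\infty+\sum_j\omega_j\nabla^2\phi_j\ge0.
\]

\emph{Step 6: Proof of \eqref{F1} and \eqref{F2}.} The convex function \eqref{cvx} lies below the differentiable function $\theta\mapsto\cJ(\sigma^{\theta\xi},\pi)+\frac{\theta^2}2\int|\xi|^2\sigma$, with equality at $\theta=0$. It is therefore differentiable at $0$, with derivative $\int\nabla\Phi\cdot\xi\,\sigma$. This gives \eqref{F1}.

Next take $\pi'=\pi+\ep h$, with $h\ge0$ smooth and periodic. No $\phi_l$ increases, and each $\psi-\psi_l$ increases by at most $\ep h$. Since $\psi$ is uniformly convex, $(\phi'_\infty-\phi_\infty)/\ep\to-h(\nabla\phi_\infty)$ boundedly as $\ep\to0$. Using $\Delta\pi\ge-3$, we get from minimality
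\[
\frac12\int h(\nabla\phi_\infty)\,\sigma\le\int h\Big(\frac32-\Delta\pi\Big)\le\frac92\int h=\frac92\int h(\nabla\phi_\infty)\det\nabla^2\phi_\infty.
\]
Hence $\sigma\le9\det\nabla^2\phi_\infty$. The arithmetic-geometric mean inequality gives $\Delta\phi_\infty\ge\sigma^{1/3}$, and \eqref{F2} follows.

\emph{Step 7: Proof of \eqref{F3}.} Fix a finite $l$; this includes $\phi_\infty=\phi_J$. For $j\le l$, the Hessians of $\phi_l$ and $\phi_j$ agree a.e.\ outside $D_j$. By \eqref{hess},
\[
\Delta\phi_l\le6+6\sum_{j\le l}2^j\mathbf 1_{D_j}\quad\text{a.e.}
\]
Both $\Delta\phi_l$ and $\Delta\phi_j$ have integral $3$ over $\T$. Therefore, by \eqref{DE} and \eqref{mass},
\[
\int_{D_j}\Delta\phi_l=\int_{D_j}\Delta\phi_j\le75\,\omega_j^{-1}\sigma(D_j).
\]
This bounds $\int(\Delta\phi_l)^2$ uniformly in $l$. As $\tM$ is a convex combination of the nonnegative matrices $\nabla^2\phi_l$, we obtain
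\begin{equation}\label{L2}
\int|\tM|^2\le C+C\sum_j2^j\omega_j^{-1}\sigma(D_j).
\end{equation}

Put $\kappa_j=2^j\omega_j/300$. We have $\sigma\le2\kappa_j+\kappa_j^{1-\gamma}\sigma_1^\gamma+\kappa_j^{1-q}\sigma_2^q$, and $2\kappa_j|D_j|\le\frac12\sigma(D_j)$ by \eqref{dense}. Hence
\[
\sigma(D_j)\le2\kappa_j^{1-\gamma}\int_{D_j}\sigma_1^\gamma+2\kappa_j^{1-q}\int\sigma_2^q.
\]
Since $\gamma>1$, we have $\omega_j^{-1}\kappa_j^{1-\gamma}\le C\omega_j$. Since $q>2$, the series $\sum_j2^j\omega_j^{-1}\kappa_j^{1-q}$ converges. Finally, $\sum_j2^j\omega_j\mathbf 1_{D_j}\le\tr\tM$ by \eqref{big}. Inserting these facts into \eqref{L2} gives \eqref{F3}.
\end{proof}

\subsection{Proof of Proposition \ref{PI}}

\emph{Step 1: Localization.} It suffices to bound $\int\!\!\int\chi^{4/3}p\rho^{1/3}$ for $\chi\in C_c^\infty(\Omega;[0,1])$ supported in a ball of radius $1/4$. We regard functions supported in this ball as functions on $\T$. We have
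\[
\partial_t(\chi\rho)+\Div(\chi\rho\vu)=h:=\rho\vu\cdot\nabla\chi,
\]
and $h$ is bounded in $L^\infty(I;L^m)$ with $m=2\gamma/(\gamma+1)>6/5$.

We cancel this source by adding freely streaming particles. For $V\in\R^3$, $|V|<1$, let
\[
\mathfrak f(t,x,V)=\int_0^th_-(\tau,x+(\tau-t)V)\,{\rm d}\tau+\int_t^Th_+(\tau,x+(\tau-t)V)\,{\rm d}\tau,
\]
where $h=h_+-h_-$. Then $\mathfrak f\ge0$ and $\partial_t\mathfrak f+V\cdot\nabla\mathfrak f=-h$. Let $\hat\rho$, $\hat{\mathbf j}$, $\hat{\mathbb A}$ be the averages of $\mathfrak f$, $V\mathfrak f$, $V\otimes V\mathfrak f$ over $|V|<1$. They satisfy
\[
\partial_t\hat\rho+\Div\hat{\mathbf j}=-h,\qquad\partial_t\hat{\mathbf j}+\Div\hat{\mathbb A}=0.
\]
Choose $q>2$ with $\frac1m-\frac1q<\frac13$. By Young's convolution inequality,
\begin{equation}\label{hat}
\|\hat\rho(t)\|_{L^q}\le C\int_0^T|t-\tau|^{-3(\frac1m-\frac1q)}\|h(\tau)\|_{L^m}\,{\rm d}\tau\le C.
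\end{equation}
If $\Omega=\T$ we take $\chi=1$. Then $h=0$, and the restriction $\gamma>3/2$ is not needed.

\emph{Step 2: Regularization.} Let $[\,\cdot\,]$ denote space-time mollification at scale $\ep$ with a nonnegative kernel. On $(\ep,T-\ep)\times\T$ put
\begin{gather*}
\sigma=1+[\chi\rho+\hat\rho],\qquad\sigma\vw=[\chi\rho\vu+\hat{\mathbf j}],\qquad\mathbb A=[\chi\rho\vu\otimes\vu+\hat{\mathbb A}],\\
\tilde p=[\chi p],\qquad\tilde\tS=[\chi\tS],\qquad\mathbf F=[(\rho\vu\otimes\vu+p\tI-\tS)\nabla\chi].
\end{gather*}
These fields are smooth, and $\Pi:=\mathbb A-\sigma\vw\otimes\vw\ge0$ by the Cauchy--Schwarz inequality. With $\mathbf a=\partial_t\vw+\vw\cdot\nabla\vw$, the equations become
\begin{equation}\label{sm}
\partial_t\sigma+\Div(\sigma\vw)=0,\qquad\sigma\mathbf a=-\Div(\Pi+\tilde p\,\tI-\tilde\tS)+\mathbf F.
\end{equation}
The mass $M=\int\sigma$ is constant in time, and $1\le M\le C$. Also $\int(\sigma|\vw|+\tr\mathbb A+\tilde p)\le C$ at every time. The function
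\[
k(t)=1+\|\tilde\tS(t)\|_{L^2}^2+\|\mathbf F(t)\|_{L^1}
\]
is bounded in $L^1(\ep,T-\ep)$. None of these bounds depends on $\ep$.

\emph{Step 3: The second time derivative of $\cF$.} Put $\mathcal G(t)=M\cF[\sigma(t)/M]$. The flow of $\vw$ gives $\sigma(t\pm s)=\sigma(t)^{\xi_\pm}$, where
\[
\xi_\pm=\pm s\vw+\tfrac12s^2\mathbf a+O(s^3),\qquad\int|\xi_\pm|\,\sigma(t)\le Cs.
\]
The remainder is uniform for $t\in[2\ep,T-2\ep]$ at fixed $\ep$. By \eqref{F0}, the function $\mathcal G$ is Lipschitz with a constant independent of $\ep$. Let $\Phi$ and $\tM$ be associated with $\sigma(t)/M$ by Lemma \ref{LF}. By \eqref{F1} and \eqref{sm},
\begin{align*}
\frac{\mathcal G(t+s)+\mathcal G(t-s)-2\mathcal G(t)}{s^2}
&\ge\int\big(\sigma\mathbf a\cdot\nabla\Phi-\sigma|\vw|^2\big)-O(s)\\
&=\int\big((\Pi+\tilde p\,\tI-\tilde\tS):(\tM-\tI)+\mathbf F\cdot\nabla\Phi-\sigma|\vw|^2\big)-O(s)\\
&\ge\int\tilde p\tr\tM-\|\tilde\tS\|_{L^2}\|\tM\|_{L^2}-Ck(t)-O(s).
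\end{align*}
In the last line we used $\Pi:\tM\ge0$.

Apply \eqref{F3} with $\sigma_1=[\chi\rho]$ and $\sigma_2=1+[\hat\rho]$. Jensen's inequality gives $\sigma_1^\gamma\le A(1+\tilde p)$, and $\int\tr\tM=3$. Together with \eqref{hat}, this yields
\[
\|\tM\|_{L^2}^2\le C+C\int\tilde p\tr\tM.
\]
Young's inequality now absorbs the viscous term. By \eqref{F2},
\[
\frac{\mathcal G(t+s)+\mathcal G(t-s)-2\mathcal G(t)}{s^2}\ge c\int\tilde p\,\sigma^{1/3}-Ck(t)-O(s)
\]
with $c>0$. The potential no longer appears here, so its dependence on $t$ is irrelevant.

The integral of the left side over $(2\ep,T-2\ep)$ is at most twice the Lipschitz constant of $\mathcal G$. We let $s\to0$, and then $\ep\to0$ using Fatou's lemma. This gives $\int\!\!\int\chi^{4/3}p\rho^{1/3}\le C$. \qed

\section{Approximations}\label{S4}

\subsection{Existence of approximations}

We first record a consequence of renormalization.

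\begin{lem}\label{LH}
Suppose that \eqref{REN} holds for all tame functions. Let $B$ be continuous on $[0,\infty)^4\setminus\{0\}$, with $B(0)=0$. If $B$ is homogeneous of degree one, then $B(\rr)$ satisfies \eqref{W} with $G=0$. If $B$ is homogeneous of degree zero, then $B(\rr)$ satisfies \eqref{W} with $G=B(\rr)\Div\vu$. In both cases the data are $(B(\rr_0),B(\rr_B))$.
\end{lem}

\begin{proof}
By uniform approximation on the unit sphere we may assume that $B$ is smooth away from $0$. Multiply it by $\chi(|\rr|/\ep)$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. The product is tame. As $\ep\to0$, its function $b$ tends boundedly to $0$ in the first case and to $-B$ in the second.
\end{proof}

We use two results of \cite{KKNN}. The numbering is that of the arXiv version.

\begin{prop}[\cite{KKNN}]\label{PK}
Let $\Omega$ be admissible for $\vu_B$.
\begin{enumerate}
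\item {\rm(Proposition 4.)} Let $\gamma>1$. Suppose that $\rr$ has nonnegative components, belongs to $L^2(Q_T)\cap L^\infty(I;L^\gamma(\Omega))$, and has outflow values in $L^\gamma(I\times\Gout;\vu_B\cdot\vn\,{\rm d}S\,{\rm d}t)$. Suppose that it solves the continuity equations with nonnegative data $\rr_0\in L^\gamma(\Omega)$, $\rr_B\in C(\Ov\Omega)$. Then \eqref{REN} holds for every $B\in C^1$ with bounded gradient.
\item {\rm(Theorem 1 and Remark 2.)} Let $\Ov a<\infty$. Suppose that $P$ satisfies the assumptions of Section \ref{S22} and that, for some $\mathfrak c\ge2$,
\[
R^{\mathfrak c}-1\lesssim P\lesssim R^{\mathfrak c}+1,\qquad R^{\mathfrak c-1}\lesssim\partial_RP,\qquad\partial_ZP\lesssim1+R^{\mathfrak c-1}.
\]
Suppose that the data are as in Section \ref{S22} and bounded, and that all components of $\rr_0$ and $\rr_B$ are positive. Then \eqref{AC} has a bounded energy weak solution with $\gamma=\mathfrak c$.
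\end{enumerate}
\end{prop}

In \cite{KKNN} the energy inequality is written with $H(R,Z)-RH(1,Z/R)$ in place of $H$. Their Remark 2 allows this function to differ from a convex one by $O(1+R)$. The difference is homogeneous of degree one. By item 1 and Lemma \ref{LH}, the two forms of the inequality are equivalent.

Fix $\mathfrak c>N+5$ and a vector $\mathbf e\in\cK$ with positive components. For $n\ge2$ put $\delta_n=n^{-\mathfrak c-1}$ and
\begin{gather*}
P_n=P+\delta_n(R^{\mathfrak c}+Z^{\mathfrak c}),\qquad H_n=H+\frac{\delta_n}{\mathfrak c-1}(R^{\mathfrak c}+Z^{\mathfrak c}),\\
\rr_{0,n}=\Big(1-\frac1n\Big)\min\Big\{1,\frac n{\Sigma_0}\Big\}\rr_0+\frac{\mathbf e}n,\qquad\rr_{B,n}=\rr_B+\frac{\mathbf e}n,\qquad\vu_{0,n}=\vu_0\mathbf 1_{\{|\vu_0|^4\le n\}}.
\end{gather*}
The initial densities, momenta and energy densities converge in $L^1(\Omega)$. For the term $H$ this follows by dominated convergence, because $\rr_{0,n}$ is a convex combination of $0$, $\rr_0$ and $\mathbf e$.

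If $\Ov a=\infty$, the $n$-th data lie in a smaller cone with some $\Ov a_n<\infty$. Proposition \ref{PK} therefore applies in all cases. It provides renormalized bounded energy weak solutions $(\rr_n,\vu_n)$ for the pressure $P_n$, with values in $\cK$. We write $p_n=P_n(R_n,Z_n)$.

\subsection{Uniform estimates}

By \eqref{P2} and \eqref{P3} we have $\Sigma_n^\gamma\lesssim1+p_n\lesssim C+H_n(R_n,Z_n)$. The energy inequality and Gronwall's lemma give
\begin{equation}\label{EB}
\esssup_{t\in I}\int_\Omega\big(\Sigma_n|\vu_n|^2+p_n+\Sigma_n^\gamma\big)+\|\vu_n\|^2_{L^2(I;W^{1,2})}+\int_0^T\!\!\int_{\Gout}\Sigma_n^\gamma\,\vu_B\cdot\vn\le C.
\end{equation}
By Proposition \ref{PI}, for every compact $K\subset\Omega$,
\begin{equation}\label{IB}
\int_0^T\!\!\int_K\big(p_n\Sigma_n^{1/3}+\Sigma_n^2\big)\le C(K).
\end{equation}
Here we used $\gamma+\frac13\ge2$. The next lemma deals with the boundary. Test functions built from the distance, as in its first part, go back to \cite{FP}.

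\begin{lem}\label{LB}
In case {\rm(A)} we have, for all small $h>0$,
\begin{equation}\label{BA}
\int_0^T\!\!\int_{\{d<h\}}\big(p_n+\Sigma_n|\vu_n\cdot\nabla d|^2\big)\le Ch^{1/2}.
\end{equation}
In case {\rm(B)} we have
\begin{equation}\label{BB}
\int_{Q_T}\big(p_n\Sigma_n^{1/5}+\Sigma_n^2\big)\le C.
\end{equation}
\end{lem}

\begin{proof}
\emph{Case (A).} The distance is $C^2$ on $\{d\le2h_0\}$ for some $h_0>0$. Let $\vartheta$ be a smooth cutoff equal to $1$ on $[0,h_0]$ and to $0$ near $[2h_0,\infty)$. For $\ep<h<h_0/2$ choose a smooth $F$ that vanishes near $0$ and satisfies $0\le F'\le1$, with $F'=1$ on $[\ep,h]$ and $F'=0$ on $[2h,\infty)$. The field $\varphi=F(d)\vartheta(d)\nabla d$ belongs to $C^1_c(\Omega)$, and
\[
|\varphi|\le2h,\qquad\nabla\varphi=F'(d)\nabla d\otimes\nabla d+O(h).
\]
Test the momentum equation with $\varphi$. By \eqref{EB} the viscous term is $O(h^{1/2})$, and the remaining error terms are $O(h)$. Letting $\ep\to0$ gives \eqref{BA}.

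\emph{Case (B).} Let $\beta=(1+\Sigma_n)^{1/5}$. It is bounded in $L^\infty(I;L^9(\Omega))$, and its boundary flux $\beta\,\vu_B\cdot\vn$ is bounded in $L^9(I\times\partial\Omega)$. By Proposition \ref{PK} it satisfies \eqref{W} with $|G|\le\beta|\Div\vu_n|$. Thus $\beta\vu_n$ is bounded in $L^2(I;L^{18/5})$ and $G$ in $L^2(I;L^{18/11})$. The space $W^{1,18/13}(\Omega)$ embeds in $L^{18/7}(\Omega)$ and has traces in $L^{12/7}(\partial\Omega)$. Hence
\[
\partial_t\beta\quad\text{is bounded in }L^2\big(I;[W^{1,18/13}(\Omega)]^*\big).
\]

Take a finite partition of unity $(\chi_i)$ on $\Ov\Omega$. For each $i$ take a mollifier $\eta_i\ge0$ supported in a cone that points into $\Omega$ on the support of $\chi_i$. The functions
\[
\beta^\ep=\sum_i\eta_{i,\ep}*(\chi_i\beta\mathbf 1_\Omega)
\]
are nonnegative, smooth and compactly supported in $\Omega$, and they converge to $\beta$. They satisfy the same bounds in $L^\infty(I;L^9)$ and for the time derivative, because the adjoint regularization is uniformly bounded on $W^{1,18/13}(\Omega)$.

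Fix $\vartheta\in C_c^\infty(\Omega)$ with integral $1$. Put $\varphi=\mathcal B[\beta^\ep-\vartheta\int_\Omega\beta^\ep]$, where $\mathcal B$ is the operator of Lemma \ref{LBog}. Then $\varphi$ is bounded in $L^\infty(I;W^{1,9})$ and $\partial_t\varphi$ is bounded in $L^2(I;L^{18/5})$. Since $\gamma\ge9/5$, the momentum $\Sigma_n\vu_n$ is bounded in $L^2(I;L^{18/13})$, and $\Sigma_n|\vu_n|^2$ is bounded in $L^1(I;L^{9/8})$. These exponents are dual to those of $\partial_t\varphi$ and $\nabla\varphi$. Testing the momentum equation with $\varphi$ therefore gives $\int_{Q_T}p_n\beta^\ep\le C$. Fatou's lemma and $\gamma+\frac15\ge2$ yield \eqref{BB}.
\end{proof}

We have $p_n\lesssim(1+\Sigma_n)^{\mathfrak c}$. Hence \eqref{IB} bounds $p_n$ in $L^q(I\times K)$ with $q=1+1/(3\mathfrak c)$. By \eqref{IB} and Lemma \ref{LB}, in both cases,
\[
\lim_{k\to\infty}\sup_n\int_{\{\Sigma_n>k\}}p_n=0.
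\]
Consequently
\begin{equation}\label{EQ}
(p_n)\text{ is equi-integrable in }Q_T,\qquad p_n-P(R_n,Z_n)\to0\text{ in }L^1(Q_T).
\end{equation}

\section{Limit from the approximations to the academic system}\label{S5}

\subsection{Weak limits}

The following consequences of \eqref{EB} are classical for $\gamma>3/2$; see \cite{FNP} or \cite[Section 7.1]{KKNN}. They use the Arzel\`a--Ascoli theorem and the compact embedding $L^{2\gamma/(\gamma+1)}\subset W^{-1,2}$. Along a subsequence,
\begin{gather*}
\vu_n\rightharpoonup\vu\ \text{ in }L^2(I;W^{1,2}),\qquad\rr_n\to\rr\ \text{ in }C_{\rm weak}(\Ov I;L^\gamma),\\
\Sigma_n\vu_n\to\Sigma\vu\ \text{ in }C_{\rm weak}(\Ov I;L^{2\gamma/(\gamma+1)}),\qquad\Sigma_n\vu_n\otimes\vu_n\rightharpoonup\Sigma\vu\otimes\vu\ \text{ in }L^1(Q_T).
\end{gather*}
The outflow values of $\rr_n$ converge weakly in $L^\gamma(I\times\Gout;\vu_B\cdot\vn\,{\rm d}S\,{\rm d}t)$. The limit $\rr$ takes values in $\cK$ and solves the continuity equations.

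We may assume that $(\rr_n,\Div\vu_n)$ generates a Young measure on $Q_T$, and that $\rr_n$ generates one on $I\times\Gout$. A bar denotes the average with respect to these measures. For equi-integrable sequences it is the weak limit. By \eqref{EQ}, the momentum equation holds with the pressure $\Ov P$. The same compactness argument, applied to \eqref{REN}, shows that for tame $B$
\begin{equation}\label{RB}
\partial_t\Ov B+\Div(\Ov B\vu)=-\Ov{b\Div\vu}\quad\text{with data }(B(\rr_0),B(\rr_B)).
\end{equation}

\subsection{Propagation of oscillations}

\begin{lem}\label{LC}
Let $B\in C^2([0,\infty)^4)$ be convex and tame. Then, for a.a.\ $\tau\in I$,
\begin{equation}\label{CMP}
\int_\Omega\big(\Ov B-B(\rr)\big)(\tau)\le\int_0^\tau\!\!\int_\Omega\big(b(\rr)\Div\vu-\Ov{b\Div\vu}\big).
\end{equation}
\end{lem}

\begin{proof}
In case (B) we have $\rr\in L^2(Q_T)$, so \eqref{REN} holds by Proposition \ref{PK}. Subtract it from \eqref{RB} and take $\varphi=1$. The outflow term is nonnegative by Jensen's inequality, and \eqref{CMP} follows.

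We turn to case (A). Write $L_h=(0,\tau)\times\{d<h\}$. All symbols $o(\cdot)$ refer to $h\to0$.

\emph{Step 1: The mass flux near the boundary.} Passing to the limit in \eqref{BA} and using H\"older's inequality, we get
\[
\int_{L_h}\Sigma^{5/3}\lesssim h^{1/2},\qquad\int_{L_h}\Sigma\lesssim h^{7/10},\qquad\int_{L_h}\Sigma|\vv\cdot\nabla d|^2\lesssim h^{1/2}.
\]
Hardy's inequality gives $\int_{L_h}|\vv|^2=o(h^2)$. Now use the identity
\[
\Sigma|w|=(\Sigma^{5/3})^{1/2}\,(\Sigma|w|^2)^{1/6}\,(|w|^2)^{1/3}
\]
with $w=\vv\cdot\nabla d$ and with $w=\vv$. Since $\frac14+\frac1{12}+\frac23=1$, H\"older's inequality yields
\begin{equation}\label{FL}
\int_{L_h}(1+\Sigma)|\vv\cdot\nabla d|=o(h),\qquad\int_{L_h}(1+\Sigma)(1+|\vu|)\lesssim h^{7/10}.
\end{equation}

\emph{Step 2: The interior equation.} Put $W=\Ov B-B(\rr)$, so that $0\le W\lesssim\Sigma$. Let $G$ be the integrand on the right of \eqref{CMP}. By \eqref{IB} and Lemma \ref{LDL}, equation \eqref{REN} holds for test functions vanishing near $\partial\Omega$. Hence $\partial_tW+\Div(W\vu)=G$ for such test functions, with zero initial value. By approximation we may test with $\chi_h=\min\{1,d/h\}$:
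\[
\int_\Omega W(\tau)\chi_h=\int_0^\tau\!\!\int_\Omega G\chi_h+\frac1h\int_{L_h}W\vu\cdot\nabla d.
\]
It remains to show that the upper limit of the last term is at most $0$.

\emph{Step 3: The inflow boundary.} Let $\vq\in C^1(\Ov\Omega;[0,\infty)^4)$ and put
\[
Y=\Ov B-B(\vq)-\nabla B(\vq)\cdot(\rr-\vq).
\]
By convexity, $W\le Y\lesssim1+\Sigma$. By \eqref{RB} and the continuity equations, $Y$ satisfies \eqref{W} with a source in $L^1(Q_T)$. Its inflow datum satisfies $0\le Y_B\le2\|\nabla B\|_\infty|\rr_B-\vq|$.

Near the boundary the function $a=\vu_B\cdot\nabla d$ is $C^1$, and it equals $-\vu_B\cdot\vn$ on $\partial\Omega$. Put $\zeta_h=\min\{1,h^{-1/2}a_+\}$. Then $\zeta_ha\ge0$ and $a\le\zeta_ha+h^{1/2}$. By \eqref{FL},
\[
\frac1h\int_{L_h}W\vu\cdot\nabla d\le\frac1h\int_{L_h}Y\zeta_ha+o(1)=\frac1h\int_{L_h}Y\zeta_h\,\vu\cdot\nabla d+o(1).
\]
Test the equation for $Y$ with $\zeta_h(1-\chi_h)$, which vanishes on $\Gout$. The terms at times $0$ and $\tau$ and the source term tend to zero. The term containing $\nabla\zeta_h$ is $O(h^{-1/2}h^{7/10})$ by \eqref{FL}. Therefore
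\[
\frac1h\int_{L_h}Y\zeta_h\,\vu\cdot\nabla d\le\int_0^\tau\!\!\int_{\Gin}Y_B\,|\vu_B\cdot\vn|+o(1).
\]
We let $h\to0$, and then let $\vq\to\rr_B$ uniformly.
\end{proof}

\subsection{Strong convergence of the densities}

\emph{Step 1: The ratios.} Apply Lemma \ref{LC} to $B=(\ep^2+|\rr|^2)^{1/2}$, for which $|b|\le\ep$. Letting $\ep\to0$ gives $\Ov{|\rr|}=|\rr|$ a.e. By the equality case of the triangle inequality, the Young measure of $\rr_n$ at a.e.\ $(t,x)$ is carried by the ray through $\rr(t,x)$. It is the Dirac mass at $0$ if $\rr(t,x)=0$. This is our form of the compactness of ratios discovered in \cite{VWY}.

Parametrize the ray by the total density $s$, and write $P(s)$ for the pressure along it. By \eqref{P1} and \eqref{P2}, this function is nondecreasing, and
\begin{equation}\label{ray}
|P(s)-P(s')|\ge c\,(|s-s'|-C),
\end{equation}
with constants independent of the ray.

\emph{Step 2: The total density.} We follow Feireisl's truncation method \cite{FNP}. Define $B_k$ on $[0,\infty)$ by
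\[
B_k(0)=B_k'(0)=0,\qquad B_k''(s)=(s+1/k)^{-1}(1+s/k)^{-2}.
\]
Then $\rr\mapsto B_k(\Sigma)$ is convex and tame. The function $b_k=sB_k'-B_k$ is bounded, nondecreasing and $1$-Lipschitz, and $b_k(s)\uparrow s$ as $k\to\infty$. Lemma \ref{LEF} gives
\begin{equation}\label{EF}
(2\mu+\lambda)\big(\Ov{b_k\Div\vu}-\Ov{b_k}\Div\vu\big)=\Ov{Pb_k}-\Ov P\,\Ov{b_k}\ge0.
\end{equation}
The sign holds because $P$ and $b_k$ are both nondecreasing along the ray.

Let $\Var$ denote the variance with respect to the Young measure. Put $D=\Ov{|\Div\vu|^2}$, which belongs to $L^1(Q_T)$ by Fatou's lemma. By \eqref{ray},
\[
\big(P(s)-P(s')\big)\big(b_k(s)-b_k(s')\big)\ge\tfrac c2|b_k(s)-b_k(s')|^2-C.
\]
Integrate this in $s$ and $s'$ against the Young measure, and use \eqref{EF} and the Cauchy--Schwarz inequality. We obtain
\[
\Var(b_k)\lesssim1+D^{1/2}\Var(b_k)^{1/2},\qquad\text{and so}\qquad\Var(b_k)\lesssim1+D.
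\]
By Fatou's lemma, $\Var(\Sigma)\lesssim1+D$. Hence
\[
|b_k(\Sigma)-\Ov{b_k}|\le\Var(\Sigma)^{1/2}\in L^2(Q_T).
\]
The left side tends to $0$ a.e., and therefore in $L^2(Q_T)$. The function $B_k-B_1$ is convex. By Lemma \ref{LC} and \eqref{EF},
\[
\int_\Omega\big(\Ov{B_1}-B_1(\Sigma)\big)(\tau)\le\int_\Omega\big(\Ov{B_k}-B_k(\Sigma)\big)(\tau)\le\int_0^\tau\!\!\int_\Omega\big(b_k(\Sigma)-\Ov{b_k}\big)\Div\vu\longrightarrow0.
\]
Since $B_1$ is strictly convex, the Young measure of $\rr_n$ is a Dirac mass. Along a subsequence, and by \eqref{EQ},
\begin{equation}\label{SC}
\rr_n\to\rr\ \text{ a.e.\ in }Q_T,\qquad p_n\to P(R,Z)\ \text{ in }L^1(Q_T).
\end{equation}
This proves the momentum equation.

\emph{Step 3: The outflow values.} The argument is in the spirit of Boyer's trace theory \cite{Bo}. Let $B=r/(1+r)$, where $r$ is one component of $\rr$. Put $\beta=B(\rr)$ and $G=-b(\rr)\Div\vu$ in $Q_T$. Both $B$ and $B^2$ are tame. By \eqref{RB} and \eqref{SC}, the functions $\beta$ and $\beta^2$ satisfy \eqref{W} with sources $G$ and $2\beta G-\beta^2\Div\vu$, and with outflow values $\Ov B$ and $\Ov{B^2}$.

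In a neighborhood $U$ of a boundary point put $\beta_\ep(t,x)=\int\beta(t,x+\ep y)\eta(y)\,{\rm d}y$, where the mollifier $\eta$ is supported in a cone pointing into $\Omega$. By Lemma \ref{LDL},
\[
\partial_t\beta_\ep+\Div(\beta_\ep\vu)\to G\quad\text{in }L^1(I\times(U\cap\Omega)).
\]
Multiply by $\varphi\in C^1_c(I\times U)$, integrate by parts and compare with the equation for $\beta$. This shows that the bounded sequence $\beta_\ep\vu_B\cdot\vn$ converges weakly-$*$ to $\Ov B\,\vu_B\cdot\vn$ on $I\times(U\cap\partial\Omega)$.

Now use $\beta_\ep\varphi$ as a test function in the equation for $\beta$, and let $\ep\to0$:
\[
\int_0^T\!\!\int_{\partial\Omega}(\Ov B)^2\varphi\,\vu_B\cdot\vn=\int_{Q_T}\Big(\beta^2(\partial_t\varphi+\vu\cdot\nabla\varphi)+(2\beta G-\beta^2\Div\vu)\varphi\Big).
\]
Comparison with the equation for $\beta^2$ gives $\Ov{B^2}=(\Ov B)^2$ on $I\times\Gout$. Hence, along a subsequence, $\rr_n\to\rr$ a.e.\ on $I\times\Gout$. Equation \eqref{RB} now reads \eqref{REN}, so the limit is renormalized.

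\subsection{Energy inequality}

Multiply the inequality \eqref{EI} for $(\rr_n,\vu_n)$ by a nonnegative function in $C_c(I)$ and integrate in $\tau$. The data terms converge by construction. The kinetic energy and the last term on the right converge because $\Sigma_n\vu_n\otimes\vu_n$, $\Sigma_n\vu_n$ and $\Sigma_n$ converge weakly in $L^1(Q_T)$. The pressure term converges by \eqref{SC}. The dissipation is weakly lower semicontinuous. Since $H_n\ge H\ge-C$, Fatou's lemma applies to the internal energy in $Q_T$ and on $I\times\Gout$. This gives \eqref{EI} for a.a.\ $\tau$.

The remaining bounds in Definition \ref{D1} and in Theorem \ref{T1} follow from \eqref{EB} and \eqref{IB}. Theorem \ref{T1} is proved.

\section{From the academic to the Baer--Nunziato system}\label{S6}

Let $(\rr,\vu)$ be given by Theorem \ref{T1} for the data of Theorem \ref{T2}. Consider the closed cone
\[
\mathcal C=\{(\vr,z,f(a)\vr,g(a)z):\ \vr,z\ge0,\ a\in[\underline\alpha,\Ov\alpha]\}.
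\]
The function ${\rm dist}(\cdot,\mathcal C)$ is continuous, homogeneous of degree one, and vanishes on the data. Lemma \ref{LH} with $\varphi=1$ shows that $\rr\in\mathcal C$ a.e.\ in $Q_T$ and on $I\times\Gout$.

Since $f$ and $g$ are strictly monotone, the parameter $a$ is a well defined continuous function on $\mathcal C\setminus\{0\}$, homogeneous of degree zero. Extend it to a continuous function $\mathcal A$ on $[0,\infty)^4\setminus\{0\}$, homogeneous of degree zero, with values in $[\underline\alpha,\Ov\alpha]$. Set $\mathcal A(0)=\underline\alpha$ and $\alpha=\mathcal A(\rr)$.

Constants solve the transport equation. Lemma \ref{LH}, applied to $\mathcal A-\underline\alpha$, therefore shows that $\alpha$ satisfies \eqref{W} with $G=\alpha\Div\vu$. Its data are $(\alpha_0,\alpha_B)$, because $\rr_0\ne0$ and $\rr_B\ne0$. Finally, $R=f(\alpha)\vr$ and $Z=g(\alpha)z$ a.e.\ in $Q_T$ and on $I\times\Gout$. Thus $(\alpha,\vr,z,\vu)$ satisfies Definition \ref{D2}, and Theorem \ref{T2} is proved.

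\section{Appendix}\label{S7}

\begin{lem}[Bogovskii operator \cite{GHH}]\label{LBog}
On a bounded Lipschitz domain there is a linear map $\mathcal B$ from the functions in $C_c^\infty(\Omega)$ with zero mean to $C_c^\infty(\Omega;\R^3)$ such that $\Div\mathcal B[r]=r$ and, for $1<q<\infty$,
\[
\|\mathcal B[r]\|_{W^{1,q}}\le C\|r\|_{L^q},\qquad\|\mathcal B[r]\|_{L^q}\le C\|r\|_{[W^{1,q'}(\Omega)]^*}.
\]
\end{lem}

\begin{lem}[Commutator lemma \cite{DL}]\label{LDL}
Let $r\in L^2(I;L^2_{\rm loc}(\R^3))$ and $\vu\in L^2(I;W^{1,2}_{\rm loc}(\R^3))$. Let $\eta\in C_c^\infty(\R^3)$ have integral $1$, and put $\eta_\ep=\ep^{-3}\eta(\cdot/\ep)$. Then
\[
\Div\big((\eta_\ep*r)\vu\big)-\eta_\ep*\Div(r\vu)\to0\quad\text{in }L^1(I;L^1_{\rm loc}(\R^3)).
\]
Consequently, a solution $\rr\in L^2(I;L^2_{\rm loc}(\Omega))$ of the continuity equations satisfies \eqref{REN} for tame $B$ and for test functions vanishing near $\partial\Omega$.
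\end{lem}

\begin{lem}[Effective viscous flux \cite{Li,FNP}, {\cite[Chapter 6]{Fe}}]\label{LEF}
Let $(\rho_n,\vu_n)$ solve the renormalized continuity equation and the momentum equation with pressure $p_n$ and stress $\tS(\nabla\vu_n)$ in $\mathcal D'(Q_T)$. Suppose that $\rho_n^\gamma$ and $\rho_n|\vu_n|^2$ are bounded in $L^\infty(I;L^1(\Omega))$ with $\gamma>3/2$. Suppose also that $\vu_n\rightharpoonup\vu$ in $L^2(I;W^{1,2}(\Omega))$ and that $p_n\rightharpoonup\Ov p$ in $L^q_{\rm loc}(Q_T)$ with $q>1$. Then the weak limits satisfy
\[
\Ov{p\,b(\rho)}-\Ov p\;\Ov{b(\rho)}=(2\mu+\lambda)\Big(\Ov{b(\rho)\Div\vu}-\Ov{b(\rho)}\Div\vu\Big)\quad\text{a.e.\ in }Q_T
\]
for every $b\in C^1([0,\infty))$ that is constant for large arguments. By uniform approximation, the identity extends to every continuous $b$ with a finite limit at infinity.
\end{lem}

\begin{thebibliography}{99}
\bibitem{ALL} O. Alvarez, J.-M. Lasry, P.-L. Lions, Convex viscosity solutions and state constraints, \emph{J. Math. Pures Appl.} 76 (1997).
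\bibitem{Bo} F. Boyer, Trace theorems and spatial continuity properties for the solutions of the transport equation, \emph{Differential Integral Equations} 18 (2005).
\bibitem{BZ} C. Burtea, E. Zatorska, The one-velocity Baer--Nunziato system as a weak limit of solutions to a compressible two-fluid system, arXiv:2611.32601.
\bibitem{CJN} T. Chang, B. J. Jin, A. Novotn\'y, Compressible Navier--Stokes system with general inflow-outflow boundary data, \emph{SIAM J. Math. Anal.} 51 (2019).
\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989).
\bibitem{Fe} E. Feireisl, \emph{Dynamics of Viscous Compressible Fluids}, Oxford University Press, 2004.
\bibitem{FNP} E. Feireisl, A. Novotn\'y, H. Petzeltov\'a, On the existence of globally defined weak solutions to the Navier--Stokes equations, \emph{J. Math. Fluid Mech.} 3 (2001).
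\bibitem{FP} E. Feireisl, H. Petzeltov\'a, On integrability up to the boundary of the weak solutions of the Navier--Stokes equations of compressible flow, \emph{Comm. Partial Differential Equations} 25 (2000).
\bibitem{GHH} M. Geissert, H. Heck, M. Hieber, On the equation $\Div u=g$ and Bogovskii's operator in Sobolev spaces of negative order, \emph{Oper. Theory Adv. Appl.} 168 (2006).
\bibitem{HPZ} G. Hong, H. Peng, C. Zhu, Global renormalized finite-energy weak solutions to the three-dimensional compressible Navier--Stokes system on tori for $\gamma>4/3$, arXiv:2611.25843.
\bibitem{JKO} R. Jordan, D. Kinderlehrer, F. Otto, The variational formulation of the Fokker--Planck equation, \emph{SIAM J. Math. Anal.} 29 (1998).
\bibitem{KKNN} S. Kra\v cmar, Y.-S. Kwon, \v S. Ne\v casov\'a, A. Novotn\'y, Weak solutions for a bi-fluid model for a mixture of two compressible non interacting fluids with general boundary data, \emph{SIAM J. Math. Anal.} 54 (2022); arXiv:2105.04843.
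\bibitem{Li} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol.~2}, Oxford University Press, 1998.
\bibitem{LZ} Y. Liu, P. Zhang, Compactness from fractional momentum bounds and weak solutions of the compressible Navier--Stokes equations, arXiv:2611.27830.
\bibitem{No} A. Novotn\'y, Weak solutions for a bi-fluid model for a mixture of two compressible non interacting fluids, \emph{Sci. China Math.} 63 (2020).
\bibitem{NP} A. Novotn\'y, M. Pokorn\'y, Weak solutions for some compressible multicomponent fluid models, \emph{Arch. Ration. Mech. Anal.} 235 (2020).
\bibitem{Se} D. Serre, Divergence-free positive symmetric tensors and fluid dynamics, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018).
\bibitem{VWY} A. Vasseur, H. Wen, C. Yu, Global weak solution to the viscous two-fluid model with finite energy, \emph{J. Math. Pures Appl.} 125 (2019).
\bibitem{Wen} H. Wen, On global solutions to a viscous compressible two-fluid model with unconstrained transition to single-phase flow in three dimensions, \emph{Calc. Var. Partial Differential Equations} 60 (2021).
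\end{thebibliography}

\end{document}
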